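# Addition formulae and Somos relations for the tau functions of the Painlevé II hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tau functions of Painlevé II are known to satisfy a Somos-4 like relation that contains an undetermined entire function. We determine this function and extend the relation to the whole Painlevé II hierarchy. For the member of order $2g$, every product $\tau_{n+k}\tau_{n-k}$ is a combination of $2^g$ fixed Hirota derivatives of $\tau_n\cdot\tau_n$, with linear differential operators as coefficients. The tau functions satisfy a closed Somos relation of order $2^{g+1}$ with coefficients of the same kind. For a generic parameter this order is minimal, and the operators can never be replaced by functions. The Weierstrass, Yablonskii–Vorob'ev and Airy cases are given explicitly.

KEYWORDS: Painlevé II hierarchy, Somos relations, tau functions, addition formulae, theta functions, Yablonskii–Vorob'ev polynomials.

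## 1 Introduction

The second Painlevé equation
$$w''=2w^3+zw+\alpha \tag{1}$$
has Bäcklund transformations that shift $\alpha$ by integers. They arrange its solutions into chains, and each chain carries a sequence of entire tau functions $\tau_n$ [18]. In the autonomous limit the $\tau_n$ are essentially translates of the Weierstrass $\sigma$ function, and they solve the Somos-4 recurrence [13]. Zullo, Naso and Vuk [20] showed that part of this recurrence survives for (1). For certain constants $\alpha_n,\beta_n$,
$$\alpha_{n-2}\alpha_n\,\tau_{n-1}\tau_{n+1}-\beta_{n-1}\,\tau_{n-2}\tau_{n+2}=y_n\tau_n, \tag{2}$$
where $y_n$ is entire. They proved that $y_n$ is proportional to $\tau_n$ in the elliptic case. In general (2) remained a divisibility statement, not a closed equation. They also asked whether relations of this kind exist for the Painlevé II hierarchy.

We answer this question for every member of the hierarchy, taken with its times $t_1=z,t_2,\dots,t_g$ as in [14]. The tau functions of the $g$-th member satisfy
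$$\sum_{k=0}^{2^g}L_k\,(\tau_{n+k}\tau_{n-k})=0, \tag{3}$$
where the $L_k$ are linear differential operators in the times. Their coefficients are polynomial in the times and in $n$, and do not depend on the solution. For a generic parameter no relation with fewer terms exists (Theorem 6.1). We also prove an addition formula for all the products $\tau_{n+k}\tau_{n-k}$ (Theorem 5.1). The quotient in any divisibility statement of the type (2) is a linear differential operator applied to $\tau_n$ (Corollary 5.2). For (2) itself we compute that operator (Proposition 6.3).

The closest earlier results, apart from [20], are autonomous. Every Somos-4 sequence satisfies Somos relations of all higher orders [19]. Genus two sigma functions satisfy a Somos-8 relation [8], and hyperelliptic sigma functions of any genus have an addition formula [9]. On the non-autonomous side, Hamiltonians and Bäcklund transformations of the hierarchy are studied in [6, 10, 14]. Bilinear differential equations for individual Painlevé equations are derived in [4, 7].

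Our method is to deform the classical fact that theta functions of order $d$ form a space of dimension $d^g$. The idea of treating theta functions as a module over differential operators is due to Nakayashiki [16], and we use a freeness theorem of Nakayashiki and Smirnov [17]. Defining regular elements by intersecting two charts is borrowed from cluster algebras [3].

Section 2 introduces the hierarchy and its Bäcklund chain. Section 3 defines the ring of regular expressions in the tau functions, and Section 4 bounds its size through the autonomous limit. Section 5 contains the addition formula. Section 6 contains the Somos relations and the explicit formulae for (1). A computation with solitons is left to the Appendix.

## 2 Bäcklund transformations for the hierarchy

We first recall standard facts on the KdV and mKdV hierarchies [10, 11]. A prime denotes $\partial_z$. Put
$$B[r]=\begin{pmatrix}-r'/2& r\\ (\lambda+2u)r-r''/2& r'/2\end{pmatrix}.$$
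There is a unique series $R=\sum_{k\ge0}R_k\lambda^{-k}$ with $R_0=1$ and $-\det B[R]=\lambda$. For $k\ge1$ one has $R_k=-4^{1-k}u^{(2k-2)}+\cdots$, where the dots are polynomial in lower derivatives. Let $r_j$ be the polynomial part of $\lambda^{j-1}R$, and set $B_j=B[r_j]$ and $M=B[R]$.

The KdV flows $\delta_ju=-R_j'$ commute, $\delta_1=\partial_z$, and
$$\delta_jM=[B_j,M],\qquad \delta_jB_k-\delta_kB_j=[B_j,B_k].$$
At $\lambda=0$ the second equation gives
$$\delta_jR_{k-1}-\delta_kR_{j-1}=R_{j-1}R_{k-1}'-R_{j-1}'R_{k-1}. \tag{4}$$
Through $2u=w'+w^2$ these flows lift to the commuting mKdV flows
$$\delta_jw=\omega_j',\qquad \omega_j=R_{j-1}w-\tfrac12R_{j-1}',$$
and $\omega_j$ is odd in $w$.

Give $w^{(i)}$ the weight $i+1$. A homogeneous differential polynomial of positive weight is determined by its derivative. Hence $\delta_jR_k=\delta_kR_j$ and $\delta_j\omega_k=\delta_k\omega_j$.

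As in [5], let $\Omega_{jk}$ be the coefficient of $\lambda^{-j}$ in $\operatorname{tr}(M\partial_\lambda B_k)$. It has weight $2j+2k-2$. The Lax equations give $(\operatorname{tr}M\partial_\lambda B_k)'=\delta_kR$, so $\Omega_{jk}'=\delta_kR_j$. Comparing derivatives, we see that $\Omega_{jk}$ and $\delta_l\Omega_{jk}$ are symmetric in all their indices, and that
$$\Omega_{jk}[-w]=\Omega_{jk}[w]+\delta_j\omega_k. \tag{5}$$

Fix $g\ge1$. Introduce a constant $\hbar$ and variables $s_1,\dots,s_g$, and set $s_{g+1}=1$. The derivations
$$\partial_j=\delta_j+(2j-1)\hbar\,\frac{\partial}{\partial s_j},\qquad 1\le j\le g,$$
commute, and from now on the prime denotes $\partial_1$. For $\hbar\neq0$ we write $s_j=(2j-1)\hbar t_j$, so that $\partial_j=\partial/\partial t_j$. The $g$-th member of the hierarchy is
$$E:=\sum_{k=1}^{g+1}s_k\omega_k=\epsilon+\frac\hbar2,\qquad \epsilon\ \text{constant}. \tag{6}$$
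For $g=1$ and $\hbar=-1/4$ this is (1), with $\alpha=4\epsilon-1/2$. The hierarchy of [10] is, up to scaling, the slice $t_2=\dots=t_g=0$.

Let $X=\sum_{k=1}^{g+1} s_k\delta_k$. Then $E^{(i+1)}=Xw^{(i)}+(i+1)\hbar w^{(i)}$. So, modulo $E',E'',\dots$,
$$XP=-\nu\hbar P \tag{7}$$
for every differential polynomial $P$ in $w$ of weight $\nu$. In particular $\partial_jE=(2j-1)\hbar\omega_j+X\omega_j=0$, so (6) is compatible with all the flows. Since $E=4^{-g}w^{(2g)}+\cdots$, the $\partial_j$ act on the polynomial ring
$$\mathcal P=\mathbb C[\hbar,\epsilon,s_1,\dots,s_g,w,w',\dots,w^{(2g-1)}].$$

Define the Hamiltonians
$$H_j=-\frac1{2j-1}\sum_{k=1}^{g+1}s_k\Omega_{jk},\qquad 1\le j\le g.$$
Equations (5) and (7) give
$$\partial_kH_j=\hbar\,\Omega_{jk},\qquad H_j[-w]=H_j[w]+\hbar\omega_j. \tag{8}$$
Therefore the derivations $\nabla_j=\hbar\partial_j$ extend to commuting derivations of $\mathcal T=\mathcal P[\tau_0^{\pm1},\tau_1^{\pm1}]$ by
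$$\nabla_j\tau_0=H_j\tau_0,\qquad \nabla_j\tau_1=(H_j+\hbar\omega_j)\tau_1.$$
By (8) they commute with the involution
$$\iota:\quad w\mapsto-w,\qquad \epsilon\mapsto-\epsilon-\hbar,\qquad \tau_0\leftrightarrow\tau_1.$$

For a second involution, put
$$p=\sum_{k=1}^{g+1}s_kR_{k-1},\qquad \psi_+=\frac{\tau_1}{\tau_0},\qquad \psi_-=\frac p{\psi_+}.$$
Equation (6) reads $pw-p'/2=\epsilon$, that is, $\psi_+'\psi_--\psi_+\psi_-'=2\epsilon$. From (4) and (7) we get $\partial_jp=R_{j-1}p'-R_{j-1}'p$. Since $\partial_j\psi_+=\omega_j\psi_+$, it follows that
$$\psi_\pm''=2u\psi_\pm,\qquad \partial_j\psi_\pm=R_{j-1}\psi_\pm'-\tfrac12R_{j-1}'\psi_\pm. \tag{9}$$

Consider the ring
$$\mathcal A=\mathbb C[\hbar,s_1,\dots,s_g,u,u',\dots,u^{(2g-3)},\psi_+,\psi_+',\psi_-,\psi_-'],$$
where no $u$ is listed if $g=1$. The equation $p=\psi_+\psi_-$ can be solved for $u^{(2g-2)}$. By (9), $\mathcal A$ then contains all derivatives of $u$ and is stable under the $\partial_j$. Its $3g+3$ generators are algebraically independent, because $\mathcal A[\psi_+^{-1}]=\mathcal P[\psi_+^{\pm1}]$.

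Exchanging $\psi_+$ and $\psi_-$ thus defines an involution $\rho$ of $\mathcal A[\tau_0^{\pm1}]$. It fixes $u$ and $\tau_0$, changes the sign of $\epsilon$, and commutes with the flows.

The Bäcklund transformation is $S=\iota\rho$, acting on the field of fractions. We write $\tau_n,u_n,w_n,p_n$ for the images of $\tau_0,u,w,p$ under $S^n$, and $\epsilon_n=S^n\epsilon=\epsilon+n\hbar$. Since $\tau_{\pm1}=\psi_\pm\tau_0$, we have
$$\tau_{n+1}\tau_{n-1}=p_n\tau_n^2,\qquad w_n=\Big(\log\frac{\tau_{n+1}}{\tau_n}\Big)',\qquad w_n+w_{n-1}=\frac{2\epsilon_n}{p_n}, \tag{10}$$
$$2u_n=w_n^2+w_n',\qquad 2u_{n+1}=w_n^2-w_n'. \tag{11}$$

## 3 Regular expressions in the tau functions

Let $\mathcal C_0=\mathcal A[\tau_0^{\pm1}]$ and $\mathcal C_n=S^n\mathcal C_0$. For $\hbar\ne0$, any values of the generators of $\mathcal C_n$ are the initial data of a local holomorphic solution with $\tau_n\neq0$. This is what we mean by a solution. Note that
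$$\mathcal C_0[\tau_1^{-1}]=\mathcal T=\mathcal C_1[\tau_0^{-1}].$$

We first show that $\phi_k=\tau_k/\tau_0$ belongs to $\mathcal A$. Similar arguments for special polynomials appear in [1, 12]. Let $\pi$ be a prime of $\mathcal A$, and let $\nu_k$ be the order of $\phi_k$ along $\pi$. By (10) and (11), $u_k=u-(\log\phi_k)''$.

Suppose that $\pi$ does not divide $\pi'$, and put $j=\nu_{k+1}-\nu_k$. The terms in $\pi'^2/\pi^2$ of $2u_k=w_k^2+w_k'$ give $2\nu_k=j(j-1)$. Hence $\nu_k\ge0$.

Suppose that $\pi$ divides $\pi'$. Then every logarithmic derivative is regular along $\pi$, and so are $u_k$ and $p_k$. By (10), $\nu_{k+1}+\nu_{k-1}\ge2\nu_k$. Since $\nu_0=0$ and $\nu_{\pm1}\ge0$, convexity gives $\nu_k\ge0$.

So $\phi_k\in\mathcal A$. Applying $S^n$, we get the following

**Proposition 3.1.** *Every $\tau_k$ belongs to every $\mathcal C_n$.*

In particular the chain is defined on every solution, even when some $p_n$ vanishes identically.

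We call the elements of $\mathcal C=\mathcal C_0\cap\mathcal C_1$ *regular*. If $f\in\mathcal C\cap\hbar\mathcal C_0$, then $\tau_0^if\in\hbar\mathcal C_1$ for some $i$. Since $\hbar$ is a prime of $\mathcal C_1$ that does not divide $\tau_0$, we have $f\in\hbar\mathcal C_1$. Thus
$$\mathcal C\cap\hbar\mathcal C_0=\hbar\mathcal C. \tag{12}$$

The rings $\mathcal C_0$, $\mathcal C_1$ and $\mathcal C$ carry three gradings.

- The function $\tau_n$ has *degree* $1$, *index* $n$ and *weight* $gn^2$.
- The elements of $\mathcal P$ have degree and index $0$.
- Both $\hbar$ and $\epsilon$ have weight $2g+1$, and $s_j$ has weight $2g+2-2j$.

All generators of $\mathcal A$ have positive weight, and $\nabla_j$ raises the weight by $2g+2j$. Let $\mathcal C_{d,m}$ be the part of $\mathcal C$ of degree $d$ and index $m$. It is a graded module over the ring of differential operators
$$\mathcal D=\mathbb C[\hbar,\epsilon,s_1,\dots,s_g]\langle\nabla_1,\dots,\nabla_g\rangle,\qquad [\nabla_j,s_j]=(2j-1)\hbar^2.$$

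## 4 The autonomous limit

A bar will denote reduction modulo $\hbar$. By (12), $\bar{\mathcal C}_{d,m}=\mathcal C_{d,m}/\hbar\mathcal C_{d,m}$ embeds in $\bar{\mathcal A}\tau_0^d$. There $\nabla_j$ acts as multiplication by $d\bar H_j$.

Set $\hbar=0$ and define
$$U=\sum_{k=1}^{g+1}s_kr_k,\qquad A=B[U],\qquad F(\lambda)=-\det A.$$
Then $U(0)=p=\psi_+\psi_-$, which gives $F(0)=\epsilon^2$. The Lenard recursion for the $R_k$ shows that $F'/U$ does not depend on $\lambda$. It vanishes at $\lambda=0$, so $F'=0$.

Hence $U=YR$ and $A=YM$, with $Y=\sqrt{F/\lambda}=\lambda^g+\cdots$. The polynomial part of $Y$ is $\sum_k s_k\lambda^{k-1}$. Since $\operatorname{tr}M^2=2\lambda$,
$$\sum_ks_k\operatorname{tr}(M\partial_\lambda B_k)=\operatorname{tr}(M\partial_\lambda A)=Y+2\lambda\partial_\lambda Y.$$
So the coefficient of $\lambda^{-j}$ in $Y$ is $\bar H_j$ for $1\le j\le g$. The coefficients of $F$ are therefore related triangularly to $s_g,\dots,s_1,\bar H_1,\dots,\bar H_g,\epsilon^2$. Thus
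$$\mathcal B=\mathbb C[\epsilon,s_1,\dots,s_g,\bar H_1,\dots,\bar H_g]$$
is a polynomial ring, which we identify with $\mathcal D/\hbar\mathcal D$ by $\nabla_j\mapsto d\bar H_j$. Dividing a relation by a power of $\hbar$ and reducing it shows:

$(*)$ *Elements of $\mathcal C_{d,m}$ whose reductions are independent over $\mathcal B$ are independent over $\mathcal D$.*

Let $\mathcal R$ be the index zero part of $\bar{\mathcal A}$. It is generated by $s_1,\dots,s_g,u,\dots,u^{(2g)}$ and $\epsilon$, with the single relation $F(0)=\epsilon^2$. A triangular change of variables replaces the first $3g+1$ generators by the non-leading coefficients of the entries of $A$. These are Mumford's coordinates, and we use two known results about them.

**(a)** The polynomial ring in these coordinates is a free graded module over the polynomial ring in the coefficients of $F$ [17, Proposition 2]. Hence $\mathcal R$ is free over $\mathcal B$.

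**(b)** Suppose that $F$ has simple roots and $\epsilon\ne0$. The corresponding fibre of $\operatorname{Spec}\mathcal R\to\operatorname{Spec}\mathcal B$ is smooth. It is isomorphic to the Jacobian of $y^2=F(\lambda)$ minus the theta divisor $\Theta$. Its points are the initial values of the solutions
$$u=u_*-\partial_z^2\log\theta(\zeta+z\mathbf e),\qquad \psi_\pm=\gamma_\pm e^{\pm\eta z}\frac{\theta(\zeta\pm v+z\mathbf e)}{\theta(\zeta+z\mathbf e)}.$$
Here $\gamma_+=1$, the constants $u_*,\eta,\mathbf e$ and $\gamma_-\neq0$ do not depend on $\zeta$, and $v\neq0$ is the Abel image of a point over $\lambda=0$. See [15, Chapter IIIa] and [2, Chapter 3].

Let $d\ge1$ and $m\ge0$. An element of $\mathcal C_{d,m}$ can be written as $\varphi\tau_0^d=\tilde\varphi\tau_1^d$, with $\varphi\in\mathcal A$ and $\tilde\varphi\in S\mathcal A$. Sending it to $\bar\varphi\psi_-^m$ defines a $\mathcal B$-linear embedding
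$$\bar{\mathcal C}_{d,m}\hookrightarrow\mathcal R. \tag{13}$$
On a fibre as in (b), and at $z=0$, consider
$$\Xi(\zeta)=\theta(\zeta)^d\varphi=\theta(\zeta+v)^d\tilde\varphi .$$
The first expression is holomorphic off $\Theta$.

For the second, note that $u_1=u-w'$ is obtained from $u$ by $\zeta\mapsto\zeta+v$. So $p_1$ is obtained from $p$ in the same way. It follows that $u_1$, $S\psi_-=1/\psi_+$ and $S\psi_+=p_1\psi_+$ are holomorphic off $\Theta-v$, together with their derivatives. The same then holds for $\tilde\varphi$.

The divisors $\Theta$ and $\Theta-v$ are irreducible and distinct, so $\Xi$ is entire by Hartogs' theorem. Since $\varphi/\psi_+^m$ is periodic, $\Xi$ has the automorphy factors of $\theta(\zeta)^{d-m}\theta(\zeta+v)^m$. It is therefore a theta function of order $d$ with a fixed characteristic, and these form a space of dimension $d^g$.

Now take elements of $\bar{\mathcal C}_{d,m}$ that are independent over $\mathcal B$. By (a), some maximal minor of their coordinates in a basis of $\mathcal R$ is nonzero. So they remain independent on a general fibre. We have proved the following

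**Proposition 4.1.** *For $d\ge1$ and $m\ge0$, the $\mathcal B$-module $\bar{\mathcal C}_{d,m}$ has rank at most $d^g$.*

## 5 An addition formula for the tau functions

Let $\mathcal B_+$ be the ideal of elements of $\mathcal B$ of positive weight. Suppose that we have $d^g$ homogeneous elements $e_i\in\mathcal C_{d,0}$ whose images in $\mathcal R/\mathcal B_+\mathcal R$ are linearly independent. We claim that they form a basis of $\mathcal C_{d,0}$ over $\mathcal D$.

By (a), the $\bar e_i$ are part of a basis of $\mathcal R$ over $\mathcal B$. An element of $\bar{\mathcal C}_{d,0}$ outside their span would raise the rank above $d^g$, so they span $\bar{\mathcal C}_{d,0}$. Any homogeneous $f\in\mathcal C_{d,0}$ can then be written as $\sum L_ie_i+\hbar f_1$, with $f_1\in\mathcal C_{d,0}$ of smaller weight. By induction the $e_i$ generate, and by $(*)$ they are independent. This proves the claim.

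For $d=1$ we take $e_1=\tau_0$ and obtain
$$\mathcal C_{1,0}=\mathcal D\tau_0. \tag{14}$$

For $d=2$ we use the Hirota derivatives, defined by
$$f(t+y)f(t-y)=\sum_\mu \frac{y^\mu}{\mu!}\,D^\mu f\cdot f.$$
By (8), $(D^\mu\tau_0\cdot\tau_0)/\tau_0^2$ is a polynomial in the $\Omega_{jk}$ and their derivatives. So $D^\mu\tau_0\cdot\tau_0$ lies in $\mathcal C_0$. A power of $\hbar$ times it lies in $\mathcal C_1$, so it is regular by (12).

We test independence on the Adler–Moser polynomial $\vartheta_g(t_1,\dots,t_g)$ [1]. This is the Schur function of the partition $(g,g-1,\dots,1)$, where $t_j$ is the $(2j-1)$-th KP time. It is a KdV tau function, with $u=-\partial_z^2\log\vartheta_g$ and $\Omega_{jk}=\partial_j\partial_k\log\vartheta_g$. It does not depend on later times, so $R_j=0$ for $j>g$.

With $s_1=\dots=s_g=0$ we then have $U=\lambda^gR$ and $F=\lambda^{2g+1}$. Hence $\mathcal B_+$ vanishes on this solution. It suffices to find $2^g$ independent polynomials $D^\mu\vartheta_g\cdot\vartheta_g$. Equivalently, we must show that the kernel
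$$K_g(t,y)=\vartheta_g(t+y)\vartheta_g(t-y)$$
has rank at least $2^g$.

Let $[x]=(x,x^3/3,x^5/5,\dots)$, so that $-[x]=[-x]$. The branching rule for Schur functions gives
$$\vartheta_g(t+[x])=x^g\vartheta_{g-1}(t)+\text{lower powers of }x.$$
For a polynomial $f$, let $\ell_a(f)$ be the coefficient of $x^{2g}$ in $f(a+[x])$. Then:

- $\ell_a$ applied to the first argument of $K_g$ gives $K_{g-1}(a,y)$;
- $\ell_c$ applied to the second argument gives $(-1)^gK_{g-1}(t,c)$;
- both together give $0$, because $K_{g-1}(a,c+[x])$ has degree at most $2g-2$ in $x$.

Choose points $a_i,c_j$ for which $N=(K_{g-1}(a_i,c_j))$ is invertible and of maximal size. Apply the $\ell_{a_i}$ and the evaluations at $a_i$ to the first argument of $K_g$. Do the same with the $c_j$ in the second argument. The result is the invertible matrix
$$\begin{pmatrix}0&N\\ (-1)^gN&*\end{pmatrix}.$$
So $\operatorname{rank}K_g\ge2\operatorname{rank}K_{g-1}$, and $K_0=1$. Since $\tau_k\tau_{-k}\in\mathcal C_{2,0}$ by Proposition 3.1, we get the following

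**Theorem 5.1.** *There is a set $\mathcal M$ of $2^g$ multi-indices such that the $D^\mu\vartheta_g\cdot\vartheta_g$, $\mu\in\mathcal M$, are linearly independent. For any such set, the $D^\mu\tau_0\cdot\tau_0$ form a basis of $\mathcal C_{2,0}$ over $\mathcal D$. In particular, for each $k$ there are unique operators $L_{k,\mu}(\epsilon)\in\mathcal D$ such that, for all $n$,*
$$\tau_{n+k}\tau_{n-k}=\sum_{\mu\in\mathcal M}L_{k,\mu}(\epsilon_n)\,\big(D^\mu\tau_n\cdot\tau_n\big). \tag{15}$$

For $g=2$ one may take $1,D_1^2,D_1D_2,D_2^2$. For $g=1$ one may take $1,D_1^2$, or equivalently the basis $\tau_0^2,\ \tau_1\tau_{-1}$. So for equation (1) every $\tau_{n+k}\tau_{n-k}$ is a combination of $\tau_n^2$ and $\tau_{n+1}\tau_{n-1}$ with operator coefficients. This deforms the corresponding property of Somos-4 sequences [19].

Equation (14) controls divisibility. Suppose that $G\in\mathcal C_{2,0}$ vanishes at the zeros of $\tau_0$ on all solutions. Clearly $G/\tau_0\in\mathcal C_0$. In $\mathcal C_1$ the ratio $\tau_0/\tau_1$ is one of the free generators, and $G$ vanishes where it does. Hence $G/\tau_0\in\mathcal C_1$ as well, and (14) gives the following

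**Corollary 5.2.** *Let $G$ be a polynomial in $\hbar,\epsilon,s_j$ and the $\nabla^\mu\tau_k$, of degree $2$ and index $2n$. If $G$ vanishes at the zeros of $\tau_n$ on all solutions, for all $\epsilon$ and all $\hbar\neq0$, then $G=\tau_n\,L\tau_n$ for some $L\in\mathcal D$.*

## 6 Somos relations for the tau functions

### 6.1 The general case

Fix $m\in\{0,1\}$ and put $Z_k=\tau_k\tau_{m-k}\in\mathcal C_{2,m}$ for $k\ge m$. Up to a shift of $n$, these are all the products of two tau functions. Different indices need not be mixed, since $\tau_n\mapsto c^n\tau_n$ maps solutions to solutions.

*Existence of relations.* A subscript $\le N$ will denote the part of weight at most $N$. By Proposition 4.1, the image of (13) projects injectively onto at most $2^g$ coordinates of a homogeneous basis of $\mathcal R$. The map (13) raises weights by at most $g$. Therefore
$$\dim(\bar{\mathcal C}_{2,m})_{\le N}\le2^g\dim\mathcal B_{\le N+g}.$$
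Summing over the powers of $\hbar$ gives
$$\dim(\mathcal C_{2,m})_{\le N}\le2^g\dim\mathcal D_{\le N+g}.$$
Suppose that $2^g+1$ of the $Z_k$, of weights at most $N_0$, were independent over $\mathcal D$. Then the left hand side would be at least $(2^g+1)\dim\mathcal D_{\le N-N_0}$. This is impossible for large $N$, because $\dim\mathcal D_{\le N}$ is asymptotic to a positive multiple of $N^{2g+2}$.

So there is a nontrivial relation $\sum L_kZ_k=0$. Choose it homogeneous and of minimal weight. The coefficients of the monomials $s^\kappa\nabla^\mu$ in the $L_k$ are binary forms in $(\hbar,\epsilon)$. If they all vanished at some $(\hbar_0,\epsilon_0)\ne(0,0)$, we could cancel the central factor $\hbar_0\epsilon-\epsilon_0\hbar$, against minimality.

*Absence of shorter relations.* By Proposition A.1 in the Appendix and $(*)$, any $2^g$ of the $Z_k$ are independent over $\mathcal D$.

Now fix $\hbar\neq0$ and $\epsilon$, with $\epsilon/\hbar$ transcendental. Suppose that $2^g$ of the $Z_k$ satisfy, on all solutions, a nontrivial linear differential relation with holomorphic coefficients. Then finitely many of the elements $\nabla^\mu Z_k/Z_m\in\mathcal P$ are linearly dependent, as polynomials in $w,\dots,w^{(2g-1)}$, for all $s$ in an open set.

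The maximal minors of their coefficient matrix are homogeneous elements of $\mathbb Q[\hbar,\epsilon,s]$. Their coefficients with respect to $s$ are rational binary forms that vanish at $(\hbar,\epsilon)$, so they are zero. This yields a relation over $\mathcal D$, a contradiction. Applying $S^n$, we obtain the following

**Theorem 6.1.** *Let $m\in\{0,1\}$, and let $K$ be a finite set of integers $k\ge m$.*

*(i) If $|K|=2^g+1$, there are operators $L_k(\epsilon)\in\mathcal D$ such that every solution of the $g$-th member of the hierarchy satisfies*
$$\sum_{k\in K}L_k(\epsilon_n)\,\big(\tau_{n+k}\tau_{n+m-k}\big)=0\qquad\text{for all }n.$$
*The $L_k$ do not all vanish at any $(\hbar,\epsilon)\neq(0,0)$.*

*(ii) If $|K|\le2^g$, $\hbar\neq0$ and $\epsilon/\hbar$ is transcendental, then no nontrivial relation of this form holds for all solutions, even with operators having holomorphic coefficients.*

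*In particular (3) holds, and for such $\epsilon$ its order $2^{g+1}$ is minimal.*

We next show that derivatives cannot be avoided. The element $Z_k/Z_m\in\mathcal P$ has weight $2gk(k-m)$, and by (10) it is a product of $p_n$'s.

Localize $\mathcal P$ at the ideal $(\hbar,\epsilon,s_1,\dots,s_g)$, which is stable under $\partial_1$. There $p_0$ and $p_1$ are units. By induction, (10) and (11) show that $w_n\equiv(-1)^nw$ and that every $p_n$ is a unit. So $Z_k/Z_m$ does not vanish identically at $\hbar=\epsilon=s_1=\dots=s_g=0$.

For any numerical values of $\hbar,\epsilon,s$, it is thus a polynomial in $w,\dots,w^{(2g-1)}$ of top weight exactly $2gk(k-m)$. These weights are distinct for distinct $k$, and we get the following

**Proposition 6.2.** *For any $g$, $\epsilon$ and $\hbar\neq0$, no nontrivial relation $\sum_k c_k(t)\,\tau_{n+k}\tau_{n+m-k}=0$, over finitely many $k\ge m$ and with functions $c_k$, holds for all solutions.*

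### 6.2 The first member

We now compute the relation for $g=1$ in the notation of [20], with their constants $a,b,c,g_2$ and the gauge $\beta_n=-1$. It corresponds to
$$\hbar=-\tfrac12a^2b,\qquad 2s_1=-a^2(bz+c),\qquad \alpha_{n-1}=-2\epsilon_n.$$
The tau functions differ from ours by signs and by an exponential factor that does not depend on $n$. Put
$$h_n=\frac{\tau_n'}{\tau_n},\qquad f_n=-h_n'=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad \Gamma=a^2bh_n+\frac{g_2}4,$$
and let $v_+=h_{n+1}-h_n$ and $v_-=h_n-h_{n-1}$. Equations (7), (20), (22) and (25) of [20] read
$$f_n'^{\,2}=4f_n^3-4a^2(bz+c)f_n^2-4\Gamma f_n+\alpha_{n-1}^2,$$
$$f_nf_{n\pm1}=\alpha_{n-1}v_\pm-\Gamma,\qquad v_\pm=\frac{\alpha_{n-1}\pm f_n'}{2f_n}.$$
Hence $v_++v_-=\alpha_{n-1}/f_n$ and $v_+v_-=a^2(bz+c)-f_n+\Gamma/f_n$. Multiplying the expressions for $f_nf_{n+1}$ and $f_nf_{n-1}$ gives
$$\frac{\tau_{n+2}\tau_{n-2}}{\tau_n^2}=\Gamma^2+\alpha_{n-1}^2\big(a^2(bz+c)-f_n\big).$$
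Moreover $\alpha_{n-2}\alpha_n=\alpha_{n-1}^2-a^4b^2$, and
$$\Big(a^2b\,\partial_z+\frac{g_2}4\Big)^2\tau_n=(\Gamma^2-a^4b^2f_n)\tau_n,\qquad \Big(a^2b\,\partial_z+\frac{g_2}2\Big)^2\tau_n^2=(4\Gamma^2-2a^4b^2f_n)\tau_n^2.$$
Eliminating $\Gamma^2$, we get the following

**Proposition 6.3.** *The entire function in (2) is*
$$y_n=\Big(a^2b\,\partial_z+\frac{g_2}4\Big)^2\tau_n+\alpha_{n-1}^2\,a^2(bz+c)\,\tau_n. \tag{16}$$
*The closed Somos-4 relation is*
$$\tau_{n+2}\tau_{n-2}+\Big(\alpha_{n-1}^2-\frac{a^4b^2}2\Big)\tau_{n+1}\tau_{n-1}=\Big[\frac14\Big(a^2b\,\partial_z+\frac{g_2}2\Big)^2+\alpha_{n-1}^2a^2(bz+c)\Big]\tau_n^2 .$$

### 6.3 The Weierstrass, Yablonskii–Vorob'ev and Airy cases

For $b=0$, $\alpha_n$ is constant and (16) becomes $y_n=(g_2^2/16+\alpha_0^2a^2c)\,\tau_n$. This is the classical Somos-4 recurrence.

For the Yablonskii–Vorob'ev polynomials $Q_n$, take $a=2b=1$, $c=g_2=0$, $\alpha_{n-1}=(2n+1)/4$ and $\tau_n=2^{-n(n+1)}e^{-z^3/24}Q_n$. The polynomials $P_n$ of [20] are defined by
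$$Q_{n+2}Q_{n-2}+4(2n-1)(2n+3)Q_{n+1}Q_{n-1}=zP_nQ_n .$$
Formula (16) gives them for every $n$:
$$zP_n=64Q_n''-16z^2Q_n'+\big(z^4+8(4n^2+4n-1)z\big)Q_n .$$
For example, $Q_2=z^3+4$ gives $P_2=z^6+140z^3+1120$, as listed in [20].

For the Airy type solutions $\tau_n=\Psi_n$, take $g_2=0$ and $\alpha_{n-1}=a^2bn$. Then
$$y_n=a^4b^2\big(\Psi_n''+n^2a^2(bz+c)\Psi_n\big).$$

## 7 Conclusions

The Somos-4 like relation of [20] is the first case of a structure shared by the whole Painlevé II hierarchy. Bilinear identities for hyperelliptic theta functions persist when the integrals of motion in their coefficients are replaced by derivatives in the times. The number $2^g$ of independent terms does not change.

Some points remain open. For $g\ge2$ we have no closed formula for the operators, although homogeneity reduces their computation to finite linear algebra. We have not determined the values of $\epsilon/\hbar$, necessarily algebraic, at which shorter relations may exist. We have also not studied the closeness of the zeros of $P_n$ and $Q_n$ observed in [20], for which the formula of Section 6.3 may be useful.

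## Appendix: the degenerate soliton case

We show that any $2^g$ of the $\bar Z_k$ are independent over $\mathcal B$. By (a) and (13), it is enough to find one fibre, possibly singular, on which they are linearly independent.

Take distinct real numbers $x_i>1$ for $1\le i\le g$, and put $\kappa_i=(1-x_i)/(1+x_i)$. For $J\subset\{1,\dots,g\}$ let $x_J=\prod_{i\in J}x_i$ and
$$\Delta_{ij}=\Big(\frac{x_i-x_j}{1-x_ix_j}\Big)^2=\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2,\qquad \Delta_J=\prod_{\substack{i<j\\ i,j\in J}}\Delta_{ij},$$
$$T_n=\sum_J\Delta_Jx_J^n\prod_{i\in J}\xi_ie^{2\kappa_iz}.$$
The standard $g$-soliton formulae [11] give a solution with $\hbar=0$:
$$u_n=\tfrac12-(\log T_n)'',\qquad \psi_+=e^z\frac{T_1}{T_0},\qquad p_n=\prod_i(1-\kappa_i^2)\,\frac{T_{n+1}T_{n-1}}{T_n^2}.$$
Here $F=(\lambda+1)\prod_i(\lambda+1-\kappa_i^2)^2$, so the solution stays in one fibre as the $\xi_i$ vary. Moreover $Z_k/Z_m$ is a nonzero constant times $T_kT_{m-k}/(T_0T_m)$.

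Put $l=k-m/2$ and $z=0$. The coefficient of $\prod_{i\in I}\xi_i$ in $T_kT_{m-k}$ is $x_I^{m/2}\chi_I(l)$, where
$$\chi_I(l)=\sum_{J\subset I}\Delta_J\Delta_{I\setminus J}\Big(\frac{x_J}{x_{I\setminus J}}\Big)^l .$$
Let $\Lambda$ be any set of $2^g$ elements of $\mathbb Z_{\ge0}$, or of $\frac12+\mathbb Z_{\ge0}$. We claim that $\det(\chi_I(l))$, with $l\in\Lambda$ and $I\subset\{1,\dots,g\}$, does not vanish identically in $x$.

We use induction on $g$, the case $g=0$ being trivial. Let $x_g\to\infty$, so that $\Delta_{ig}\to x_i^{-2}$. For $I\subset\{1,\dots,g-1\}$ we have $\chi_{I\cup\{g\}}(l)=O(x_g^l)$, and for $l>0$
$$x_g^{-l}\chi_{I\cup\{g\}}(l)\longrightarrow x_I^{-1}\chi_I(l-1).$$
Split $\Lambda$ into its lower half $\Lambda_-$ and its upper half $\Lambda_+$. Expand the determinant along the columns that contain $g$. The dominant term pairs these columns with the rows in $\Lambda_+$. Up to a sign and a monomial in $x_1,\dots,x_{g-1}$, its leading coefficient is
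$$\det\big(\chi_I(l)\big)_{l\in\Lambda_-}\cdot\det\big(\chi_I(l-1)\big)_{l\in\Lambda_+},\qquad I\subset\{1,\dots,g-1\}.$$
All elements of $\Lambda_+$ are at least $1$, so the induction hypothesis applies to both factors. They are nonzero analytic functions of $x_1,\dots,x_{g-1}$, and so is their product. This proves the claim, and with it the following

**Proposition A.1.** *For $m\in\{0,1\}$, any $2^g$ of the elements $\bar Z_k$, $k\ge m$, are linearly independent over $\mathcal B$.*

## References

[1] M. Adler and J. Moser, *On a class of polynomials connected with the Korteweg–de Vries equation*, Comm. Math. Phys. **61** (1978), 1–30.

[2] E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, *Algebro-geometric approach to nonlinear integrable equations*, Springer, 1994.

[3] A. Berenstein, S. Fomin and A. Zelevinsky, *Cluster algebras III: upper bounds and double Bruhat cells*, Duke Math. J. **126** (2005), 1–52.

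[4] M. A. Bershtein and A. I. Shchechkin, *Bilinear equations on Painlevé τ functions from CFT*, Comm. Math. Phys. **339** (2015), 1021–1061.

[5] M. Bertola, B. Dubrovin and D. Yang, *Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$*, Phys. D **327** (2016), 30–57.

[6] I. Bobrova and M. Mazzocco, *The sigma form for the PII hierarchy*, arXiv:2012.11010.

[7] G. Bonelli, A. Shchechkin and A. Tanzini, *Bilinear tau forms of quantum Painlevé equations and $\mathbb C^2/\mathbb Z_2$ blowup relations in SUSY gauge theories*, arXiv:2512.25051.

[8] H. W. Braden, V. Z. Enolskii and A. N. W. Hone, *Bilinear recurrences and addition formulae for hyperelliptic sigma functions*, J. Nonlinear Math. Phys. **12** (2005), suppl. 2, 46–62.

[9] V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin, *Kleinian functions, hyperelliptic Jacobians and applications*, Rev. Math. Math. Phys. **10** (1997), no. 2.

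[10] P. A. Clarkson, N. Joshi and A. Pickering, *Bäcklund transformations for the second Painlevé hierarchy: a modified truncation approach*, Inverse Problems **15** (1999), 175–187.

[11] L. A. Dickey, *Soliton equations and Hamiltonian systems*, 2nd ed., World Scientific, 2003.

[12] S. Fukutani, K. Okamoto and H. Umemura, *Special polynomials and the Hirota bilinear relations of the second and the fourth Painlevé equations*, Nagoya Math. J. **159** (2000), 179–200.

[13] A. N. W. Hone, *Elliptic curves and quadratic recurrence sequences*, Bull. London Math. Soc. **37** (2005), 161–171.

[14] M. Mazzocco and M. Y. Mo, *The Hamiltonian structure of the second Painlevé hierarchy*, Nonlinearity **20** (2007), 2845–2882.

[15] D. Mumford, *Tata lectures on theta II*, Birkhäuser, 1984.

[16] A. Nakayashiki, *Structure of Baker–Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems*, Duke Math. J. **62** (1991), 315–358.

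[17] A. Nakayashiki and F. A. Smirnov, *Cohomologies of affine Jacobi varieties and integrable systems*, arXiv:math-ph/0001017.

[18] K. Okamoto, *Studies on the Painlevé equations III*, Math. Ann. **275** (1986), 221–255.

[19] A. J. van der Poorten and C. S. Swart, *Recurrence relations for elliptic sequences: every Somos 4 is a Somos k*, Bull. London Math. Soc. **38** (2006), 546–554.

[20] F. Zullo, M. G. Naso and E. Vuk, *Unified structures for solutions of Painlevé equation II and Somos-4 like relations for the tau functions*, arXiv:2412.21018.
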